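\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{constr}{Construction}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cl}{\underline{c}}
\newcommand{\cu}{\overline{c}}

\title{Covering hypergraphs of given independence number by monochromatic
components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c(r,\alpha,k)$ be the least number of monochromatic components that
always suffice to cover a $k$-edge-colored $r$-uniform hypergraph with
independence number $\alpha$. The case $r=2$ is the subject of Ryser's
conjecture. For $r\ge3$, Kir\'aly determined the function for complete
hypergraphs, while for non-complete ones it was known only in a few special
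cases.

We determine $c(r,\alpha,k)$ for all $r\ge 3$, $\alpha$ and $k$ up to a factor
$r/(r-2)$ and an additive term independent of $k$. We then define an explicit
number $\psi(r,\alpha)$, extending Kir\'aly's constant $1/r$, and prove that
$c(r,\alpha,k)\ge(\psi(r,\alpha)-o(1))k$ as $k\to\infty$. Our main result is
that this bound is sharp for almost all $\alpha$ up to $o(r^{3/2})$. The
colorings that attain it are built from digraphs of large girth in which every
small set is dominated.

For fixed $r$, large $\alpha$ and $k\to\infty$, the ratio
$k\alpha/c(r,\alpha,k)$ lies asymptotically between $2r-3$ and $2r-\frac52$.
We show that the second value is correct up to an error that tends to zero
as $r\to\infty$.
\end{abstract}

\section{Introduction}

Let $H$ be an $r$-uniform hypergraph whose edges are colored from
$[k]=\{1,\ldots,k\}$. For each color, the edges of that color split $V(H)$
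into connected components, some of which may be single vertices. These are the
{\bf monochromatic components}, or components for short. Components of
different colors are regarded as different, so each vertex lies in exactly $k$
of them. We write $c(H)$ for the least number of components covering $V(H)$,
and $\alpha(H)$ for the largest size of a vertex set containing no edge. For
$\alpha\ge r-1$, let $c(r,\alpha,k)$ be the maximum of $c(H)$ over all such $H$
with at least one edge and $\alpha(H)\le\alpha$. Requiring $\alpha(H)=\alpha$
gives the same function, since isolated vertices can be added.

Ryser's conjecture \cite{HE}, in the form given by Gy\'arf\'as \cite{GY}, says
that $c(2,\alpha,k)\le(k-1)\alpha$ for $k\ge2$; see \cite{DKMS} for a survey.
The counterexamples in the recent preprint \cite{OA} show that for infinitely
many $k$ the answer is the trivial bound $k\alpha$. Hypergraphs behave
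differently. Kir\'aly \cite{KI} proved that $c(r,r-1,k)=\lceil k/r\rceil$ for
$r\ge3$, which settles complete hypergraphs.

Two extensions to sparser hypergraphs have been pursued. Gy\'arf\'as and
Kir\'aly \cite{GK} studied complete partite hypergraphs, and the remaining
cases of their conjecture were proved by Hawranick and Luo \cite{HL}. The full
analogue of Ryser's problem, the determination of $c(r,\alpha,k)$, was taken up
by Fujita, Furuya, Gy\'arf\'as and T\'oth. They settled the case of two colors
\cite{FFGT1}, and proved $c(r,r,r)=2$ and $c(r,r,r+1)=3$ \cite{FFGT2}. We know
of no further results for $\alpha\ge r\ge3$. This is the problem we study.

From now on $r\ge3$, and
\[
b=r-1,\qquad s=\alpha-r+2,\qquad
F(x)=\int_0^x\lfloor u\rfloor\,du,\qquad f(x)=\frac{F(x)}{x}.
\]
The function $F$ is convex, equals $\binom n2$ at each integer $n$, is linear
between consecutive integers, and satisfies $F(x+1)-F(x)=x$. Our first theorem
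holds for all values of the parameters.

\begin{thm}\label{all}
For every $r\ge3$, $\alpha\ge r-1$ and $k\ge1$,
\[
k\,f\Bigl(1+\frac{s}{r-1}\Bigr)\le c(r,\alpha,k)\le
k\,f\Bigl(1+\frac{s}{r-2}\Bigr)+2s .
\]
\end{thm}

For $y\ge0$ we have $f(1+y)\ge y/2$, and the slope of $f$ is at most $1$. Hence
the two coefficients of $k$ differ by a factor of at most $r/(r-2)$. Also
$c(r,\alpha,k)\ge s$, as one edge and $s-1$ isolated vertices show. Thus
$c(r,\alpha,k)=\Theta\bigl(s(1+k/r)\bigr)$ with absolute constants.

The main question is the true coefficient of $k$. Let $\cl(r,\alpha)$ and
$\cu(r,\alpha)$ be the lower and upper limits of $c(r,\alpha,k)/k$ as
$k\to\infty$. Define $\psi(r,\alpha)$ as the solution $t\in[0,\alpha/b]$ of
\begin{equation}\label{psi}
(r-2)\,F\Bigl(\frac{\alpha-t}{r-2}\Bigr)+F(t)=\alpha t .
\end{equation}
The left side is nonincreasing on this interval. It is larger than the right
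side at $0$ and smaller at $\alpha/b$, so the solution exists and is unique.
For example,
\[
\psi(r,\alpha)=
\begin{cases}
(\alpha-r+2)/(\alpha+1)&\text{if } r-1\le\alpha\le 2r-4,\\
(2\alpha-3r+6)/(\alpha+2)&\text{if } 2r-3\le\alpha\le 3r-6.
\end{cases}
\]
In particular $\psi(r,r-1)=1/r$. Since $F(x)\sim x^2/2$, we also have
\begin{equation}\label{limit}
\lim_{\alpha\to\infty}\frac{\psi(r,\alpha)}{\alpha}
=1-\sqrt{\frac{r-2}{r-1}}>\frac1{2r-5/2}.
\end{equation}

\begin{thm}[Main theorem]\label{main}
Let $r\ge3$ and $\alpha\ge r-1$.
\begin{itemize}
\item[(a)] $\cl(r,\alpha)\ge\psi(r,\alpha)$.
\item[(b)] If $\alpha\le2r-8$, or if $\alpha$ differs from every multiple of
$r-2$ by at least $30\bigl(\frac{\alpha}{r-2}\bigr)^2$, then
\[
\lim_{k\to\infty}\frac{c(r,\alpha,k)}{k}=\psi(r,\alpha).
\]
\item[(c)] $\cu(r,\alpha)\le\lceil s/(2r-3)\rceil$.
\item[(d)] For every $\eta>0$, $r\ge r_0(\eta)$ and
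$\alpha\ge\alpha_0(r,\eta)$,
\[
\frac{\alpha}{2r-5/2}\le\cl(r,\alpha)\le\cu(r,\alpha)\le
\frac{\alpha}{2r-5/2-\eta}.
\]
\end{itemize}
\end{thm}

Part (b) applies to $\alpha=\lfloor xr\rfloor$ for every fixed non-integer
$x>1$ and all large $r$. If $2r\le A=o(r^{3/2})$, it applies to all but $o(A)$
values of $\alpha$ in $[r-1,A]$. We do not determine the limit exactly in the
remaining cases.

In dual form, the components are the vertices of a $k$-partite $k$-uniform
hypergraph in which, among any $\alpha+1$ edges, some $r$ have a common vertex,
and $c(H)$ is its transversal number $\tau$. Lov\'asz \cite{LO} proved
$\tau\le k\nu^*/2$, where $\nu^*$ is the fractional matching number, and
Aharoni, Holzman and Krivelevich \cite{AHK} showed that the factor is sharp. If
fractional matchings could be rounded without loss, the answer for large
$\alpha$ would be about $k\alpha/(2r-2)$. By (a) and \eqref{limit} the true
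answer is larger for every $r$, and (d) measures the loss.

Section \ref{general} proves Theorem \ref{all} and parts (a) and (c) of Theorem
\ref{main}. Part (b) is proved in Section \ref{exact} and part (d) in Section
\ref{largealpha}. In the proofs, $O(1)$ and $o(1)$ refer to $k\to\infty$ with
the other parameters fixed, and they do not depend on $H$.

\section{Results for arbitrary independence number}\label{general}

\subsection{Lower bounds}

Both constructions are finite sets of vectors of length $k$. A {\bf cell} is a
pair $(i,x)$, and we identify a vector $v$ with its set of cells
$\{(i,v(i)):i\in[k]\}$. To obtain a hypergraph $H$, take $r$ copies of each
vector. Make an $r$-set an edge if its members share a cell $(i,x)$, and give
it one such $i$ as its color. The vertices of a component then share a cell.
So $c(r,\alpha,k)>T$ follows from two properties:
\begin{itemize}
\item[(P1)] every set of at most $T$ cells is disjoint from some vector;
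\item[(P2)] among any $\alpha+1$ vectors, repetitions allowed, some $r$ share a
cell.
\end{itemize}

The first construction follows the idea of the examples in \cite{AHK} and
\cite{KI}.

\begin{constr}\label{simple}
Let $n=\alpha+1$ and $T=\lceil kf(n/b)\rceil-1$. Take all vectors of $k$
nonnegative integers with sum at most $T$.
\end{constr}

\begin{proof}[Proof of the lower bound in Theorem \ref{all}]
Given a set $S$ of cells, put
\[
a_S(i)=\min\{x\ge0:(i,x)\notin S\}.
\]
This vector avoids $S$ and has sum at most $|S|$, which gives (P1). If no cell
belongs to more than $b$ of some $n$ vectors, then in each coordinate their
entries add up to at least $\sum_{j=0}^{n-1}\lfloor j/b\rfloor=nf(n/b)$. Their
total sum then exceeds $nT$, which is impossible. This gives (P2). Finally,
$n/b=1+s/(r-1)$.
\end{proof}

To improve on this, we perturb each $a_S$ in a small proportion of its
coordinates. Among any $\alpha+1$ vectors, one will have a perturbation that
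looks random to the others. We arrange this with a theorem of Anbalagan, Huang,
Lovett, Norin, Vetta and Wu, which rests on a result of Haight \cite{HA} in
additive number theory. Assigning an escaping object to every candidate cover,
and verifying the intersections asymmetrically, is an idea that also appears in
\cite{SG,MA}.

\begin{thm}[\cite{AHL}]\label{digraph}
For all positive integers $n$ and $h$ there is a finite digraph with no loops
and no directed cycles of length at most $n$, in which every set of at most $h$
vertices is dominated, that is, some vertex sends an arc to each of its
members.
\end{thm}

\begin{constr}\label{perturbed}
Fix $0<t<\psi(r,\alpha)$, and put $\Lambda=(\alpha-t)/(b-1)$ and
$L=\lfloor\Lambda\rfloor$. Then $\Lambda\ge t$ and $L\ge1$. The left side of
\eqref{psi} exceeds $\alpha t$, and $F(\Lambda)=L\Lambda-\binom{L+1}2$. Hence
there is $\delta>0$ with
\begin{equation}\label{gap}
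\alpha(L-t-2\delta)>(b-1)\binom{L+1}{2}+Lt-F(t)+\delta .
\end{equation}
Choose an integer $Q\ge\max(L,L^3/\delta)$. Take a digraph from Theorem
\ref{digraph} with $n=\alpha+1$ and $h\ge2L^4Q/\delta^2$, and let $P$ be its
vertex set. Let $k$ be a multiple of $Q^{|P|}$. Choose functions
$\xi_p:[k]\to\{0,\ldots,Q-1\}$, $p\in P$, which are independent and uniformly
distributed when $i\in[k]$ is uniformly random. We use the cells $(i,x)$ with
integers $0\le x\le tk+L$. For a set $X$ of cells define
\[
w(X)=\frac1k\sum_{(i,x)\in X}(L-x)_+,\qquad
w_p(X)=\frac Qk\sum_{\substack{(i,x)\in X\\ x=\xi_p(i)}}(L-x)_+ ,
\]
where $z_+=\max(z,0)$. Call $p$ {\em exceptional} for $X$ if
$|w_p(X)-w(X)|>\delta$. We have
\[
w_p(X)-w(X)=\sum_{x=0}^{L-1}(L-x)\,
\mathbb E_i\Bigl[\mathbf 1_{(i,x)\in X}\,
\bigl(Q\,\mathbf 1_{\xi_p(i)=x}-1\bigr)\Bigr].
\]
For fixed $x$, the functions $Q\,\mathbf 1_{\xi_p=x}-1$ are orthogonal and have
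squared norm $Q-1$. The inequalities of Bessel and Cauchy--Schwarz give
$\sum_p(w_p(X)-w(X))^2\le L^4Q$. So at most $h/2$ elements of $P$ are
exceptional for $X$.

For every set $S$ of at most $tk$ cells, choose $p(S)\in P$ sending an arc to
every element that is exceptional for $S$ or for $a_S$. Define
\[
v_S(i)=\begin{cases}
\xi_{p(S)}(i)&\text{if }\xi_{p(S)}(i)<L\text{ and }(i,\xi_{p(S)}(i))\notin S,\\
a_S(i)&\text{otherwise.}
\end{cases}
\]
The construction consists of all vectors $v_S$.
\end{constr}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Since $v_S$ avoids $S$, (P1) holds with $T=\lfloor tk\rfloor$. Suppose that
(P2) fails for the sets $S_0,\ldots,S_\alpha$, and write $a_j,v_j,p_j$ for
$a_{S_j},v_{S_j},p(S_j)$. The elements $p_j$ induce an acyclic digraph. We may
therefore assume that $p=p_0$ receives no arc from any $p_j$. Then $p$ is not
exceptional for any $S_j$ or $a_j$, including $j=0$.

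The entries of $a_j$ have sum at most $tk$, so $w(a_j)\ge L-t$. If $p_j=p$,
every cell contributing to $w_p(a_j)$ also belongs to $v_j$. If $p_j\ne p$,
such a cell can be missing from $v_j$ only if both $\xi_p(i)<L$ and
$\xi_{p_j}(i)<L$. These cells contribute at most $QL(L/Q)^2\le\delta$. In both
cases
\begin{equation}\label{each}
w_p(v_j)\ge w_p(a_j)-\delta\ge L-t-2\delta .
\end{equation}

The function $W(x)=\int_0^x(L-\lfloor u\rfloor)_+\,du$ is concave and
nondecreasing. If $S_0$ has $n_i$ cells in coordinate $i$, then
\[
w(S_0)\le\frac1k\sum_iW(n_i)\le W(t)=Lt-F(t).
\]
Consider a cell $(i,\xi_p(i))$ with $\xi_p(i)<L$. It belongs to at most $b$ of
$v_1,\ldots,v_\alpha$. If it is not in $S_0$, then it belongs to $v_0$, and so
to at most $b-1$ of them. The set of all cells has $w_p$-value
$\binom{L+1}2$. Hence
\[
\sum_{j=1}^{\alpha}w_p(v_j)\le(b-1)\binom{L+1}2+w_p(S_0)
\le(b-1)\binom{L+1}2+Lt-F(t)+\delta .
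\]
Together with \eqref{each}, this contradicts \eqref{gap}.

Thus $c(r,\alpha,k)>tk$ for all multiples $k$ of $Q^{|P|}$. Since
$c(r,\alpha,k)$ is nondecreasing in $k$, we get $\cl(r,\alpha)\ge t$.
\end{proof}

\subsection{Upper bounds}

In the rest of the paper $H$ is a $k$-colored $r$-uniform hypergraph with at
least one edge and $\alpha(H)\le\alpha$.

\begin{defi}
A set $M\subseteq V(H)$ is {\bf thin} if no component contains more than $b$ of
its vertices. A {\bf grouping} of $M$ consists of, for each color $i$, a
partition of $M$ into $b$ possibly empty groups such that no two vertices of a
group lie in the same component of color $i$.
\end{defi}

A set with a grouping is thin. A thin set contains no edge, so it has at most
$\alpha$ vertices. All our upper bounds are proved by building a thin set that
is too large.

\begin{lemma}\label{step}
Let $M$ have a grouping. Select one group of each color, and let $T$ be the sum
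of their sizes. If $c(H)>T+s$, then some $v\notin M$ can be added to all
selected groups to give a grouping of $M\cup\{v\}$.
\end{lemma}

\begin{proof}
Let $\Delta\le b$ be the largest number of vertices of $M$ in a component.
Adding at most $b-\Delta$ vertices to $M$ leaves it thin. As $V(H)$ is not
thin, that many vertices are available, so $|M|+b-\Delta\le\alpha$. Hence $M$
is covered by $1+|M|-\Delta\le s$ components. Choose $v$ outside these and, for
each $i$, outside the components of color $i$ that meet the selected group of
color $i$.
\end{proof}

We call $T$ the {\bf cost} of the step. To keep all costs low, we stagger the
colors so that large groups of some colors are selected together with small
groups of others. Similar staggering underlies Lov\'asz's bound \cite{LO}.

\begin{proof}[Proof of the upper bound in Theorem \ref{all}]
Put $x=\alpha/(b-1)=1+s/(r-2)$. In step $j=0,\ldots,\alpha$, select in color
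$i$ the group numbered $\lfloor j/x+(i-1)/k\rfloor\in\{0,\ldots,b-1\}$. Its
current size is at most $\lfloor x\theta_i\rfloor$, where $\theta_i$ is the
fractional part of $j/x+(i-1)/k$. Each interval $[m/k,(m+1)/k)$, $0\le m<k$,
contains exactly one $\theta_i$, and $\lfloor x\theta_i\rfloor\le s$. So the
cost is at most $k\int_0^1\lfloor x\theta\rfloor\,d\theta+s=kf(x)+s$. If
$c(H)>kf(x)+2s$, Lemma \ref{step} gives a thin set of size $\alpha+1$.
\end{proof}

For finer bounds we let the group sizes vary continuously.

\begin{defi}
Let $n_0\le n_1$ be integers. A {\bf process} is a list of continuous,
nondecreasing, nonnegative functions $x_1,\ldots,x_b$ on $[n_0,n_1]$ with
$\sum_hx_h(\tau)=\tau$. Its {\bf energy} is $\Phi(\tau)=\sum_hF(x_h(\tau))$.
\end{defi}

\begin{lemma}\label{round}
Fix a process. For every $k$ there are integer vectors $N^i(j)$ of length $b$
and sum $j$, for $i\in[k]$ and $j=n_0,\ldots,n_1$, such that $N^i_h(j)$ is
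$\lfloor x_h(j)\rfloor$ or $\lceil x_h(j)\rceil$, each $N^i(j)-N^i(j-1)$ is a
standard unit vector, and
\[
\sum_{i,h}\binom{N^i_h(j)}2=k\Phi(j)+O(1).
\]
If the group sizes in color $i$ follow $N^i$, then the step adding the $j$th
vertex costs $k(\Phi(j)-\Phi(j-1))+O(1)$.
\end{lemma}

\begin{proof}
Take a network with sources $\sigma_j$, nodes $(h,j)$ and a sink. Send
$x_h(j)-x_h(j-1)$ from $\sigma_j$ to $(h,j)$, where $x_h(n_0-1)$ is read as
$0$. Send $x_h(j)$ from $(h,j)$ to $(h,j+1)$, or to the sink if $j=n_1$. This
is a flow in which $\sigma_{n_0}$ supplies $n_0$ and each other source supplies
$1$. By the integrality of flow polytopes, it is a convex combination of
integer flows with the same supplies, each obtained by rounding every arc up or
down. Since $F$ is linear between consecutive integers, the average of their
energies at time $j$ is $\Phi(j)$. Assign these finitely many flows to the
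colors in proportion to their coefficients, with error $O(1)$. The last
assertion follows from $\binom{n+1}2-\binom n2=n$.
\end{proof}

We build processes by {\bf mixing}. Fix $t>0$ and put $g(x)=F(x)-tx$. A
coordinate at position $u$ is said to have {\em level} $\lfloor u\rfloor$. The
{\em balance} of the move that raises it from $u$ to $u'$ is $g(u')-g(u)$.
Suppose that one list of moves takes place at levels at most $t$, and a second
list, on other coordinates, at levels at least $t$. If the total balance is at
most $0$, both lists can be performed with $\Phi'\le t$. Indeed, run them
simultaneously, with speeds that sum to $1$ and make the average level $t$;
parts at level $t$, and what remains of the first list, are run alone. If the
total balance is $0$, this gives $\Phi'=t$ throughout.

For an integer $t$, a {\bf $t$-relay} raises one coordinate from $t$ to $2t+1$
and the next from $0$ to $t$. Its balance is $g(2t+1)=0$, so it can be
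performed with $\Phi'=t$.

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $t=\lceil s/(2b-1)\rceil$. Start from the zero vector, raise $x_1$ to $t$,
perform $b-1$ successive $t$-relays, and raise $x_b$ from $t$ to $t+1$. This
process has $\Phi'\le t$ and ends at time $(2b-1)t+b\ge\alpha+1$. Lemmas
\ref{step} and \ref{round} give $c(H)\le tk+O(1)$.
\end{proof}

\section{The exact value of the limit}\label{exact}

The last process is wasteful at the beginning, when there are too few
components to avoid. We now replace its beginning by an exchange argument that
needs only the {\em average} cost.

\subsection{An exchange lemma}

The next lemma extends the method of essential edges used in \cite{KI,GK}.

\begin{lemma}\label{exchange}
Let $\ell\ge2$. For each color $i$, let
$n_{i1},\ldots,n_{ib}\in\{0,\ldots,\ell\}$ have sum $n$, and suppose that each
of $1,\ldots,\ell-1$ occurs at least five times among them. Put
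\[
T=\frac1n\sum_{i,h}\binom{n_{ih}}2 .
\]
If $c(H)>T+n+\ell$, then some set of $n$ vertices has a grouping with group
sizes $n_{ih}$.
\end{lemma}

\begin{proof}
Let $\beta_i(x)=\sum_h\min(n_{ih},x)$. Given an $n$-set $M$ and a set $X$ of
components of color $i$, define the {\em excess} of $X$ to be
$|M\cap\bigcup X|-\beta_i(|X|)$. A grouping in color $i$ exists if there is a
$0$--$1$ matrix with row sums $n_{ih}$ and column sums $|M\cap C|$, where $C$
runs over the components of color $i$. By the Gale--Ryser theorem \cite{GA,RY},
such a matrix exists if no $X$ has positive excess.

If $X$ is empty or $|X|\ge\ell$, its excess is at most $0$. We use the word
{\em family} for a set $X$ of components of one color with $1\le|X|<\ell$. It
{\em misses} a vertex if none of its members contains that vertex.

Suppose that every $n$-set has a family of positive excess. Call $M$
{\em optimal} if its maximum excess $E\ge1$ is least possible and, subject to
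this, it has the fewest families of excess $E$.

\begin{claim}\label{nested}
For an optimal $M$, any two families of the same color with excess at least
$E-2$ are nested.
\end{claim}

Suppose that $X,Y$ have color $i$, are not nested, and $|X|\le|Y|$. Each
$n_{ih}$ makes a nonnegative contribution to
\[
\beta_i(|X|)+\beta_i(|Y|)-\beta_i(|X\cap Y|)-\beta_i(|X\cup Y|),
\]
and each $n_{ih}$ equal to $|X|$ contributes at least $1$. So this expression
is at least $5$. The excesses of $X\cap Y$ and $X\cup Y$ are at most $E$, and
components of one color are disjoint. Hence the excesses of $X$ and $Y$ sum to
at most $2E-5$, which proves the claim.

\medskip
Fix an optimal $M$ and a family $X_0$ of excess $E$, and put
$A=M\cap\bigcup X_0$. For $v\in M$, let $S_v$ be the union of the families of
excess at least $E-1$ that miss $v$; it is a set of components. Among the
optimal sets meeting $\bigcup X_0$ exactly in $A$, choose $M$ to minimize
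$\sum_{a\in A}|S_a|$.

Call a family $X$ {\em dangerous} if it has excess $E-2$ and misses some
$a\in A$ with $X\not\subseteq S_a$. For $v\in M\setminus A$, let $S'_v$ be the
union of $S_v$ and the dangerous families missing $v$. For $a\in A$, put
$S'_a=S_a$.

\begin{claim}\label{average}
$\sum_{v\in M}|S'_v|\le nT$.
\end{claim}

Fix a color $i$ and an integer $x\ge1$. Let $U$ consist of those $v$ for which
$S'_v$ has at least $x$ members of color $i$. We show that
$|U|\le n-\beta_i(x)$. If $U\ne\emptyset$, let $X$ be the smallest family of
color $i$ and size at least $x$ that is dangerous or has excess at least $E-1$.
By Claim \ref{nested}, $X\subseteq S'_v$ for all $v\in U$, so $X$ misses every
vertex of $U$. If its excess is at least $E-1\ge0$, it misses at most
$n-\beta_i(x)$ vertices of $M$. If it is dangerous, it misses at most
$n-\beta_i(x)+1$ vertices of $M$. One of these is some $a\in A$ with
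$X\not\subseteq S'_a$, and so $a\notin U$. This proves the bound on $|U|$. The
claim follows by summation, since
$\sum_{x\ge1}(n-\beta_i(x))=\sum_h\binom{n_{ih}}2$.

\medskip
Every $a\in A$ has $|S_a|>T$. Otherwise we could replace $a$ by a vertex
outside $M$ and outside all members of $S_a\cup X_0$. No excess of at least
$E-1$ would grow, the others would grow by at most $1$, and the excess of $X_0$
would fall. This contradicts optimality.

By Claim \ref{average}, there is therefore $v\in M\setminus A$ with
$|S'_v|\le T$. Fix $a\in A$. As $|S_a|>|S_v|$, there is a color $i$ such that
the set $Y$ of members of $S_a$ of color $i$ is not contained in $S_v$. By
Claim \ref{nested}, $Y$ is a family of excess at least $E-1$, so it does not
miss $v$. Replace $v$ by a vertex outside $M$ and outside all members of
$S'_v\cup Y$.

Since $X_0\subseteq S_v$, the set $A$ is unchanged. No excess of at least $E-1$
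grows, and neither does the excess of a dangerous family. The excess of $Y$
falls by $1$. Thus the new set is optimal too, and the excess of $Y$ has fallen
from $E-1$ to $E-2$.

Consider a family that misses some $a'\in A$ and now has excess at least $E-1$.
Before the exchange it either had excess at least $E-1$, or had excess $E-2$
and was not dangerous. In both cases it is contained in the old $S_{a'}$. So no
$S_{a'}$ gains a member. By Claim \ref{nested}, the part of the new $S_a$ of
color $i$ is empty or is a family of excess at least $E-1$. It is therefore a
proper subset of $Y$. Hence $\sum_{a'\in A}|S_{a'}|$ has decreased, a
contradiction.
\end{proof}

\subsection{Completing the thin set}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Put $t=\psi(r,\alpha)$. By part (a), it suffices to prove $c(H)\le tk+O(1)$.

First let $\alpha\le2r-8$, that is, $b-s\ge5$. Apply Lemma \ref{exchange} with
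$\ell=2$, taking in each color $s$ groups of size $2$ and $b-s$ groups of size
$1$. Here $n=\alpha+1$ and $T=ks/(\alpha+1)=tk$, so $c(H)\le tk+\alpha+3$.

Now assume the other condition. Put $q=r-2$ and write $\alpha-t=qL+\rho$, where
$L\ge1$ is an integer and $0\le\rho<q$. Consider the following vector of length
$b$ and sum $\alpha$. Its last coordinate is $t$. Among the other $q$
coordinates, $\lceil\rho\rceil$ lie in $[L,L+1]$ and exceed $L$ by $\rho$ in
total, and the rest equal $L$. We call the amount by which coordinates exceed
$L$ the {\em upper reserve}. By \eqref{psi} and the linearity of $F$ on
$[L,L+1]$, this vector has energy $t\alpha$.

All coordinates lie in $[0,L+1]$, where $F(x)\le Lx/2$. Hence $t\le L/2$. Since
$\alpha/q\ge L$, our assumption gives
\begin{equation}\label{room}
\rho\ge29L^2,\qquad q-\rho\ge29L^2 .
\end{equation}
If $L=1$, this implies $\alpha\le2r-8$, so assume $L\ge2$. Put
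$\theta=t-(L-1)/2$, so that $\theta\le1/2$ and $g(L)=-L\theta$. The values of
$g$ at the coordinates sum to zero, which gives
\[
qL\theta=\rho(L-t)+g(t)\ge\frac{\rho L}2-\frac{L^2}4\ge\frac{\rho L}4 .
\]
Thus $\theta\ge\rho/(4q)>0$.

We construct a process that reaches this vector at time $\alpha$ and whose
energy grows by exactly $t$ between consecutive integer times. We describe it
backwards, lowering coordinates.

A {\em round} starts with one coordinate equal to $t$ and another equal to $L$.
Lower the first to $\theta$, lower the second to $t+1\le L$, and remove
$\theta$ from the upper reserve. The first move is at levels at most $t$, and
the other two are at levels above $t$. Their total length is $L-1$. Since
$g(t+1)=g(t)$ and $g(\theta)=-t\theta$, their total balance is
\[
g(t)-g(\theta)+g(L)-g(t+1)+\theta(L-t)=0 .
\]
So they can be mixed with $\Phi'=t$. End the round by lowering the second
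coordinate from $t+1$ to $t$. This takes one unit of time, between two integer
times, and changes the energy by $t$.

Perform $m=\lceil3L^2/\theta\rceil$ rounds. By \eqref{room},
\[
m+5L+1\le12L^2+12L^2\,\frac{q-\rho}{\rho}+5L+2\le q-\rho .
\]
So there are enough coordinates equal to $L$, and at least $5L$ of them remain
untouched. The upper reserve is still at least $3L^2$. There are now also $m$
coordinates equal to $\theta$. They form a {\em lower reserve} of size at least
$3L^2$, all at level $0$.

Next lower some of the $5L$ untouched coordinates until each of $1,\ldots,L$
occurs five times among them. The total length of these moves is
$5\binom L2\le3L^2-1$. Accompany a move at a level above $t$ by drawing on the
lower reserve, and a move at a level below $t$ by drawing on the upper reserve,
so that $\Phi'=t$. The levels of these moves lie in $[0,2t]$, and $t\le L-t$.
Hence a reserve is used no faster than the coordinate is lowered. Finally, draw
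on both reserves, again with $\Phi'=t$, until the time is an integer $n_0$.
This uses less than $1$ of each. We have $\Phi(n_0)=tn_0$.

Extend the process to time $\alpha+1$ by raising the last coordinate from $t$
to $t+1$, and apply Lemma \ref{round}. The entries of each $N^i(n_0)$ are at
most $L+1$ and include each of $1,\ldots,L$ at least five times. Lemma
\ref{exchange} applies to them with $\ell=L+1$ and $T=tk+O(1)$. Each later step
also costs $tk+O(1)$. If $c(H)$ exceeded $tk$ by a sufficiently large constant,
Lemmas \ref{exchange} and \ref{step} would give a thin set of size $\alpha+1$.
\end{proof}

\section{Large independence number}\label{largealpha}

When $\alpha$ is large compared with $r$, there are too few groups to use Lemma
\ref{exchange}. We recover most of the initial loss by a stability argument for
Lov\'asz's bound.

Fix $0<\delta\le1/100$ and a positive integer $t$ such that $d=\delta t$ is an
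integer, and let $k$ be sufficiently large. Call a vertex set {\bf large} if it
cannot be covered by at most $tk+\sqrt k$ components. Call a set of $2t$
vertices {\bf good} if no component contains three of them and at most
$4\delta tk$ components contain two of them. Given weights $y(C)\ge0$ on the
components, put $y(v)=\sum_{C\ni v}y(C)$.

\begin{lemma}\label{stability}
Let $W$ be a large set containing no good set. For all nonnegative weights with
total $Y$, some $v\in W$ has $y(v)\le(1-\delta^5)Y/(2t)$.
\end{lemma}

\begin{proof}
List the weights of color $i$ as $y_i(0)\ge y_i(1)\ge\cdots$, adding empty
components of weight zero as needed. Call $i$ {\em flat} if
$y_i(t-d)-y_i(t)\le\delta^3Y/(tk)$.

Suppose first that at least $\delta k$ colors are flat. Put
$m=\lceil2t(1+\delta^3/10)\rceil\le5t/2$. Choose
$z_1,\ldots,z_k\in\{0,\ldots,m-1\}$ independently and uniformly. In each flat
color, replace a value in $(t-d,t]$ by $t-d$. This lowers its mean by at least
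$d^2/(2m)\ge\delta^2t/5$. Hence
\[
\mathbb E\sum_iz_i\le\Bigl(1-\frac{\delta^3}{10}\Bigr)tk,\qquad
\mathbb E\sum_iy_i(z_i)\le\frac Ym+k\,\frac dm\,\frac{\delta^3Y}{tk}
=(1+\delta^4)\frac Ym .
\]
By Chebyshev's inequality, $\sum_iz_i\le tk$ with probability $1-o(1)$. Some
outcome with this property therefore has
\[
\sum_iy_i(z_i)\le(1+\delta^4+o(1))\frac Ym\le(1-\delta^5)\frac Y{2t}.
\]
Take $v\in W$ outside the first $z_i$ components of each color $i$.

Now suppose that fewer than $\delta k$ colors are flat. Let $U_i$ be the union
of the first $t$ components of color $i$. There is a process from $(t,0)$ to
$(2t,t)$ with $\Phi'\le t$, since its balance is $g(2t)<0$. Round it by Lemma
\ref{round} and choose distinct vertices of $W$ accordingly, letting the first
$t$ components of each color take the place of the initial members of the first
group. Each step has to avoid at most $tk+O(1)$ components. We obtain a
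$2t$-set $M\subseteq W$ that splits, in each color $i$, into two groups of size
$t$. Each group meets each component of color $i$ at most once, and the first
group avoids $U_i$.

Let $e_i\le t$ be the number of vertices of the second group outside $U_i$. At
most $e_i$ components of color $i$ meet $M$ twice. As $M$ is not good,
$\sum_ie_i>4\delta tk$. So $e_i\ge2d$ for more than $2\delta k$ colors, of
which at least $\delta k$ are not flat.

The contribution of color $i$ to $\sum_{v\in M}y(v)$ is at most
\[
\sum_{x\ge t}y_i(x)+\sum_{x<t-e_i}y_i(x)+e_iy_i(t)\le\sum_{x\ge0}y_i(x).
\]
If $e_i\ge2d$ and $i$ is not flat, the two sides differ by at least
$d\delta^3Y/(tk)$. Thus $\sum_{v\in M}y(v)\le(1-\delta^5)Y$, and some vertex of
$M$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(d)]
The lower bound follows from (a) and \eqref{limit}. For the upper bound, fix an
integer $J\ge\max(25,10/\eta)$, and put $\delta=J^{-3}$ and
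$\varepsilon=\delta^5$. Let $b>2J$ be sufficiently large in terms of $J$. Let
$t$ be the least multiple of $J^3$ with
\begin{equation}\label{choice}
\Bigl(2b-\frac12-\frac9J\Bigr)t>\alpha .
\end{equation}
For large $\alpha$ we have $(1+b^{-2})t\le\alpha/(2b-1/2-10/J)$, and
$2b-1/2=2r-5/2$. It therefore suffices to derive a contradiction from
$c(H)\ge(1+b^{-2})tk$ for large $k$.

\begin{claim}
There are $J$ disjoint good sets.
\end{claim}

Otherwise, deleting fewer than $2tJ$ vertices leaves a set $W_0$ containing no
good set. We build a thin set $M\subseteq W_0$ of size $2bt>\alpha$, one vertex
at a time. Give each component $C$ the weight
$y(C)=(1+\varepsilon)^{|M\cap C|}-1$, and let $Y$ be the total weight. Let $W$
be obtained from $W_0$ by deleting $M$ and all components containing $b$
vertices of $M$. As long as $W$ is large, add to $M$ a vertex $v\in W$ given by
Lemma \ref{stability}. This increases $Y$ by
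\[
\varepsilon\bigl(y(v)+k\bigr)\le
\frac{\varepsilon(1-\varepsilon)}{2t}\,(Y+4tk).
\]
So during the first $2bt$ steps we have
$Y\le4tk\,e^{\varepsilon(1-\varepsilon)b}$. Since
$\varepsilon(1-\varepsilon)<\ln(1+\varepsilon)$ and $b$ is large, the number of
deleted components is at most $Y/((1+\varepsilon)^b-1)\le tk/(2b^2)$. Thus $W$
remains large and all $2bt$ steps can be made. This contradiction proves the
claim.

\medskip
Let $M_1,\ldots,M_J$ be disjoint good sets, and let $\mathcal B$ be the set of
components meeting some $M_h$ twice. Then $|\mathcal B|\le4\delta Jtk$. In
every color, take $M_1,\ldots,M_J$ as the first $J$ groups and leave the others
empty. The condition on a grouping is violated only by members of $\mathcal B$.
Put
\[
u=(1-4\delta J)t,\qquad z=\Bigl\lfloor\frac t{2J+2}\Bigr\rfloor .
\]
We add vertices as in Lemmas \ref{step} and \ref{round}, following a process
with two stages. Each stage begins and ends at an integer vector.

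In the first stage $\Phi'\le u$, and new vertices also avoid all members of
$\mathcal B$. Raise each of $x_1,\ldots,x_J$ from $2t$ to $2t+z$ while raising
$x_{J+1}$ from $0$ to $u$. With $u$ in place of $t$ in the definition of
balance, the total balance is at most
\[
Jz(2t+z-u)-\frac{u^2}2\le
\frac{t^2}2\Bigl(12\delta J-\frac1{2J+2}\Bigr)\le0 ,
\]
so mixing is possible. Then perform $J$ successive $u$-relays, ending with
$x_{2J+1}=u$.

In the second stage $\Phi'\le t$, and the requirement to avoid $\mathcal B$ is
dropped. Raise $x_{2J+1}$ to $t$ and perform $t$-relays until $x_b=t$.

In both stages each new vertex has to avoid at most $tk+O(1)$ components,
including a cover of the earlier vertices. So all steps can be made. A
component outside $\mathcal B$ meets each group of its color at most once. A
component in $\mathcal B$ contains at most $2J$ vertices from the first $2J$
groups together, and at most one from each other group. The resulting set is
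therefore thin. Its size is
\[
J(2t+z)+J(2u+1)+(b-1-2J)(2t+1)+t\ge\Bigl(2b-1+\frac J{2J+2}-\frac8J\Bigr)t .
\]
By \eqref{choice} this exceeds $\alpha$, a contradiction.
\end{proof}

\section{Open problems}

We do not know whether $c(r,\alpha,k)/k$ converges for every $r$ and $\alpha$,
or for which pairs outside Theorem \ref{main}(b) the limit is
$\psi(r,\alpha)$. The smallest case not covered by Kir\'aly's theorem is
$r=\alpha=3$, where our lower bound is $3/5$. For large $r$, the first missing
values of $\alpha$ lie near the multiples of $r-2$. There the natural group
sizes are nearly equal, and the proof of Claim \ref{nested} breaks down.

For $r=3$ and large $\alpha$, Theorem \ref{main} places the coefficient of
$k\alpha$ between $1-1/\sqrt2=0.2928\ldots$ and $1/3$. What is its exact value?

Construction \ref{perturbed} needs a very large number of colors. How many
colors are needed before the bound of Construction \ref{simple} can be
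substantially improved?

\begin{thebibliography}{99}

\bibitem{AHK} R. Aharoni, R. Holzman, M. Krivelevich, On a theorem of Lov\'asz
on covers in $r$-partite hypergraphs, {\em Combinatorica} {\bf 16} (1996)
149--174.

\bibitem{AHL} Y. Anbalagan, H. Huang, S. Lovett, S. Norin, A. Vetta, H. Wu,
Large supports are required for well-supported Nash equilibria,
{\em APPROX/RANDOM 2015}; arXiv:1504.03602.

\bibitem{DKMS} L. DeBiasio, Y. Kamel, G. McCourt, H. Sheats, Generalizations
and strengthenings of Ryser's conjecture, {\em Electronic Journal of
Combinatorics} {\bf 28} (2021) P4.37.

\bibitem{FFGT1} S. Fujita, M. Furuya, A. Gy\'arf\'as, \'A. T\'oth, Partition of
graphs and hypergraphs into monochromatic connected parts, {\em Electronic
Journal of Combinatorics} {\bf 19}(3) (2012) P27.

\bibitem{FFGT2} S. Fujita, M. Furuya, A. Gy\'arf\'as, \'A. T\'oth, A note on
covering edge colored hypergraphs by monochromatic components, {\em Electronic
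Journal of Combinatorics} {\bf 21} (2014) P2.33.

\bibitem{GA} D. Gale, A theorem on flows in networks, {\em Pacific Journal of
Mathematics} {\bf 7} (1957) 1073--1082.

\bibitem{GY} A. Gy\'arf\'as, Partition covers and blocking sets in hypergraphs
(in Hungarian), {\em MTA SZTAKI Tanulm\'anyok} {\bf 71} (1977).

\bibitem{GK} A. Gy\'arf\'as, Z. Kir\'aly, Covering complete partite hypergraphs
by monochromatic components, arXiv:1604.02791.

\bibitem{HA} J. Haight, Difference covers which have small $k$-sums for any
$k$, {\em Mathematika} {\bf 20} (1973) 109--118.

\bibitem{HL} L. Hawranick, R. Luo, Covering complete $r$-partite hypergraphs
with few monochromatic components, arXiv:2603.04704.

\bibitem{HE} J. R. Henderson, Permutation Decomposition of (0-1)-Matrices and
Decomposition Transversals, Ph.D. thesis, Caltech, 1971.

\bibitem{KI} Z. Kir\'aly, Monochromatic components in edge-colored complete
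uniform hypergraphs, {\em European Journal of Combinatorics} {\bf 35} (2013)
374--376.

\bibitem{LO} L. Lov\'asz, On minimax theorems of combinatorics (in Hungarian),
{\em Matematikai Lapok} {\bf 26} (1975) 209--264.

\bibitem{MA} J. Matou\v sek, Lower bounds on the transversal numbers of
$d$-intervals, {\em Discrete and Computational Geometry} {\bf 26} (2001)
283--287.

\bibitem{OA} OpenAI, A counterexample to Ryser's covering conjecture, preprint,
September 2026, \texttt{github.com/openai/math}.

\bibitem{RY} H. J. Ryser, Combinatorial properties of matrices of zeros and
ones, {\em Canadian Journal of Mathematics} {\bf 9} (1957) 371--377.

\bibitem{SG} J. Sgall, Solution of a covering problem related to labelled
tournaments, {\em Journal of Graph Theory} {\bf 23} (1996) 111--118.

\end{thebibliography}
\end{document}
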